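\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tr}{\operatorname{tr}}
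\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Ergodicity for non-orientable surfaces]{Ergodicity for non-orientable surfaces and disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact connected Lie group, and $\Sigma$ a compact non-orientable surface of genus at least four. We prove that the mapping class group acts ergodically on every component of the moduli space of flat $K$-bundles over $\Sigma$, for arbitrary boundary conjugacy classes. Palesi proved this for $\SU(2)$ and expected it in general. For closed surfaces the bound on the genus is optimal. In genus at least five, and for orientable surfaces of genus at least two, we obtain the same result for every compact Lie group, connected or not, that acts trivially on the center of its Lie algebra. The proofs rest on the geometry of commutators for twisted conjugation.
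\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a compact connected surface with $n\ge 0$ boundary circles, $K$ a compact Lie group, and $\Co=(\Co_1,\ldots,\Co_n)$ a list of conjugacy classes in $K$. Flat $K$-bundles with boundary holonomies in these classes are parametrized by
\begin{equation}\label{eq:moduli}
\Hom_\Co(\pi_1(\Sigma),K)/K.
\end{equation}
This space carries an action of the mapping class group $\Mod(\Sigma)$. (Mapping classes fix the boundary pointwise, and preserve the orientation if there is one.) Each component of $\Hom_\Co(\pi_1(\Sigma),K)$ is a compact semialgebraic set, and its top-dimensional Hausdorff measure defines an invariant measure class. Ergodicity will refer to this class, and to its image on \eqref{eq:moduli}.

Suppose that $\Sigma$ is orientable and $K$ is connected. Goldman \cite{Go} proved ergodicity on the components of \eqref{eq:moduli} when $K$ is locally a product of copies of $\SU(2)$ and $\operatorname{U}(1)$; see also Goldman--Xia \cite{GX}. Pickrell--Xia \cite{PX1,PX2} proved it for all connected $K$ and all $\Co$, in genus at least two. Banerjee \cite{Ba} has recently extended their result to monodromy groups of Lefschetz pencils. The subject is surveyed in \cite{CMS}.

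A non-orientable surface has genus $k$ if capping its boundary gives a connected sum of $k$ projective planes. Its moduli spaces are not symplectic in general. Using trace coordinates, Palesi \cite{Pa} proved ergodicity for $K=\SU(2)$ on closed surfaces of genus $k\ge4$, and also treated surfaces with boundary. He observed that the statement fails for the closed surface of genus three, and raised the problem of extending it to all compact Lie groups \cite[Remark 2]{Pa}. As far as we know, no simple group of rank greater than one has been treated since. We will prove:

\begin{theorem}\label{th:connected}
Let $K$ be a compact connected Lie group, $\Sigma$ a non-orientable surface of genus at least $4$, and $\Co$ arbitrary. Then every finite index subgroup of $\Mod(\Sigma)$ preserving a component of \eqref{eq:moduli} acts ergodically on that component.
\end{theorem}

This solves Palesi's problem for closed surfaces. (For the components in that case, see Ho--Liu \cite{HL}.) With slightly more topology, the group need not be connected.

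\begin{theorem}\label{th:disconnected}
The same conclusion holds for every compact Lie group $K$ acting trivially on the center of its Lie algebra, if $\Sigma$ is non-orientable of genus at least $5$, or orientable of genus at least $2$.
\end{theorem}

The assumption on $K$ holds whenever its identity component is semisimple. It cannot be omitted. For wreath products of $\operatorname{U}(1)$ with finite permutation groups, the components of \eqref{eq:moduli} include finite quotients of Jacobians of covers of $\Sigma$. Markovi\'c's counterexample \cite{Ma} to the Putman--Wieland conjecture in genus two gives non-constant invariant functions on such a component.

Our starting point is the work of Meinrenken \cite{Me}, who used the alcoves and slices of twisted conjugation to prove cross-section and convexity theorems for twisted group-valued moment maps. We apply these results to the commutator map between two arbitrary components of $G\rtimes\Out(G)$, with $G$ simply connected. The twisted case enters even in Theorem \ref{th:connected}, where a Klein bottle is compared with a torus twisted by an involution. Both theorems are deduced from the following statement, made precise in Theorem \ref{th:free}.

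\begin{theorem}\label{th:intro3}
Let $G$ be compact and simply connected, and let $\Sigma$ be a surface with boundary, orientable or not, containing a one-holed torus. For any twisting by diagram automorphisms, and arbitrary holonomies on all but one boundary circle, the twisted moduli space is ergodic for almost every holonomy on the remaining circle.
\end{theorem}

The passage from Dehn twists to torus actions is due to Goldman. The plan of treating a one-holed torus first and gluing afterwards is due to Pickrell--Xia, who proved Theorem \ref{th:intro3} for the untwisted one-holed torus \cite{PX1}. We replace their infinitesimal transitivity computation with a Liouville argument on the complexified group (Proposition \ref{prop:liouville}).

Some cases with small genus remain. We do not treat non-orientable surfaces with boundary of genus $1$ or $2$, and in genus $3$ we only have Theorem \ref{th:intro3}. Nor do we treat disconnected groups in non-orientable genus $4$; see Section \ref{sec:example}.

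\section{Twisted conjugation}
This section collects the facts about twisted conjugation that we need, for compact groups and for their complexifications.

\subsection{Compact groups}
Let $G$ be compact and simply connected of rank $l$. Fix a maximal torus $T$, a positive chamber, and an $\Aut(G)$-invariant inner product on $\g$. Write $\rho$ and $\rho^\vee$ for the half-sums of the positive roots and coroots. Identify $\Out(G)$ with the group of diagram automorphisms, and put $\Gh=G\rtimes\Out(G)$. Conjugation by $G$ on the component $G\kappa$ is then $\kappa$-twisted conjugation. The centralizer in $G$ of $a\in\Gh$ is denoted $G_a$, with Lie algebra $\g_a$, and $\g_{a,b}=\g_a\cap\g_b$. Throughout, $N$ is a positive multiple of $|\Out(G)|$.

By \cite[Section 2]{Me}, each $a\in G\kappa$ can be written as
\[ a=g\exp(\xi)\kappa\, g^{-1}\]
with a unique $\xi$ in a convex polytope $\Alc^{(\kappa)}\subseteq\t^\kappa$. The group $g^{-1}G_ag$ depends only on the open face containing $\xi$, and has maximal torus $T^\kappa$. It is connected \cite{St}, and its semisimple rank $m(a)$ is the codimension of the face. The elements belonging to a given face form a submanifold, with normal space $[\g_a,\g_a]$ at $a$. Since a semisimple Lie algebra of rank $m$ has dimension at least $3m$,
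\begin{equation}\label{eq:codim}
\operatorname{codim}\{a\in G\kappa\mid m(a)=m\}\ge 3m.
\end{equation}

We call $a$ \emph{regular} if $m(a)=0$. The regular set is diffeomorphic to $G/T^\kappa\times\operatorname{int}\Alc^{(\kappa)}$. On it we have a well-defined flag $B(a)=gT\in G/T$, and a Cartan subalgebra $\t(a)=\Ad_g\t$, which is the centralizer of $G_a$ in $\g$. The map $B$ is a $\Gh$-equivariant submersion. In left trivialization, the kernel of its differential at $a$ is $\t(a)$.

\begin{lemma}\label{lem:dense}
Let $s$ be an element of a torus. For almost every $a\in G\kappa$, the closure of the group generated by $(a^N,s)$ contains $G_a\times\{1\}$.
\end{lemma}
\begin{proof}
We have $a^N=g\exp(N\xi)g^{-1}$. A non-trivial character of $T^\kappa$ takes a prescribed value at $\exp(N\xi)$ only for a null set of $\xi$. Hence, for almost all $\xi$, every character trivial on $(a^N,s)$ is trivial on $G_a\times\{1\}$.
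\end{proof}

The gradient $\nabla\varphi(a)$ of a $G$-invariant real function $\varphi$ on $G\kappa$ lies in $\g_a$. By the lemma, a measurable function invariant under $(a,b)\mapsto(a,ba^N)$ is invariant, almost everywhere, under the flows
\begin{equation}\label{eq:flow}
(a,b)\mapsto\big(a,\ b\exp(t\nabla\varphi(a))\big).
\end{equation}

\subsection{Complex groups}
Boldface letters denote complexifications, and a \emph{polynomial} is a regular function on an affine variety. Let $\bB^\pm=\bT\bU^\pm$ be the standard opposite Borel subgroups. Put $r=\dim\t^\kappa$, and let $\chi\colon\bG\kappa\to\bG\kappa/\!/\bG$ be the affine quotient. Every closed orbit meets $\bT^\kappa\kappa$. The quotient is that of $\bT^\kappa\kappa$ by a finite group, which acts through conjugation by elements of $G$; see \cite{Mo}.

The centralizers of elements of $\bT^\kappa\kappa$ are connected and reductive of rank $r$ \cite{St}. Luna's theorem \cite{Lu} therefore reduces the local structure of $\chi$ to adjoint quotients of reductive Lie algebras, and Kostant's results \cite{Ko} give the following. The quotient is smooth of dimension $r$. Every fiber of $\chi$ contains a dense orbit of dimension $\dim G-r$, whose complement in the fiber has codimension at least $2$. These orbits form an open set $(\bG\kappa)^{\rm reg}$, on which $\chi$ is a submersion.

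\begin{lemma}\label{lem:descent}
Let $\alpha,\beta\in\Out(G)$. A polynomial $P$ on $\bG\alpha\times\bG\beta$ with $P(ab^N,b)=P(a,b)$ is a polynomial in $b$ and $aba^{-1}$.
\end{lemma}
\begin{proof}
The variety $\mathbf Y=\{(b,b')\mid\chi(b)=\chi(\alpha^{-1}b'\alpha)\}$ has dimension $2\dim G-r$, and is locally defined by $r$ equations. The open subset $\mathbf Y'$ where both entries are regular is smooth, and its complement has codimension at least $2$. By Serre's criterion, $\mathbf Y$ is normal.

The map $(a,b)\mapsto(b,aba^{-1})$ is a submersion from $\bG\alpha\times(\bG\beta)^{\rm reg}$ onto $\mathbf Y'$. Its fibers are the cosets $a\bG_b$, and they are connected for general $b$. By Lemma \ref{lem:dense} and Zariski density of the compact form, $dP$ vanishes along the fibers. Thus $P$ is the pullback of a rational function. This function is regular on $\mathbf Y'$, hence on $\mathbf Y$.
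\end{proof}

Let $B^+,B^-$ be opposite Borel subgroups. A sequence $a_j\in\bG\kappa$ is \emph{contracting with flags $(B^+,B^-)$} if, as maps of the flag variety, $a_j^{\pm1}$ converges to the constant $B^\pm$ uniformly near $B^\pm$. The basic example is $t^{-2\rho^\vee}\kappa$ as $t\to0$, with flags $(\bB^+,\bB^-)$. Here the convergence to $\bB^\pm$ is uniform on all compact sets of flags opposite to $\bB^\mp$.

\begin{lemma}\label{lem:contract}
If $a_j$ is contracting with flags $(B^+,B^-)$, then for large $j$ it normalizes Borel subgroups $B_j^\pm\to B^\pm$. Its centralizer in $\g^\C$ is an $r$-dimensional subspace of $\mathfrak b_j^+\cap\mathfrak b_j^-$.
\end{lemma}
\begin{proof}
By Cauchy's estimates, $a_j^{\pm1}$ is eventually a contraction of a small ball about $B^\pm$. Let $B_j^\pm$ be its fixed point. Then $\Ad_{a_j}$ has no eigenvalue $1$ on the tangent spaces $\g^\C/\mathfrak b_j^\pm$. On $\mathfrak b_j^+\cap\mathfrak b_j^-$ it is conjugate to $\kappa|_{\t^\C}$.
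\end{proof}

\section{Twisted commutators}
Fix $\alpha,\beta\in\Out(G)$, not necessarily commuting, and put $\gamma=[\alpha,\beta]$. The map
\[ \mu\colon G\alpha\times G\beta\to G\gamma,\qquad \mu(a,b)=[a,b]=aba^{-1}b^{-1}\]
is the moment map of a twisted q-Hamiltonian $G$-space, the twisted moduli space of a one-holed torus \cite[Section 3.2]{Me}. We use two consequences. By the convexity theorem \cite[Theorem 4.4]{Me}, the fibers of $\mu$ are connected. By the cross-section theorem \cite[Proposition 4.1 and proof of Proposition 4.2]{Me}, the fiber $\mu^{-1}(c)$ is the zero level of an ordinary moment map for $G_c$.

\subsection{The fibers}
Put $b'=aba^{-1}$. The variation $(\exp(tx)a,\ b\exp(ty))$ changes $\mu=b'b^{-1}$, to first order, into $b'\exp(tv)b^{-1}$, where
\begin{equation}\label{eq:dmu}
v=(\Ad_{b'}^{-1}-1)x+(\Ad_a-1)y.
\end{equation}
Hence the cokernel of $d\mu$ is $\g_{a,b}$. Moreover, the $y$-components of the vectors in $\ker d\mu$ form the subspace
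\begin{equation}\label{eq:Y}
\mathcal Y=\big((1-\Ad_a)\g_b\big)^\perp.
\end{equation}

\begin{proposition}\label{prop:fibers}
The twisted commutator map has the following properties.
\begin{enumerate}
\item It is surjective, with connected fibers.
\item For all $c$, one has $\dim\mu^{-1}(c)\le\dim G+m(c)$.
\item For regular $c$, the manifold
\[\Omega_c=\{(a,b)\in\mu^{-1}(c)\mid \g_{a,b}=0,\ b\text{ regular}\}\]
is non-empty.
\item The maps $\Omega_c\to G/T$ given by $B(b)$ and by $B(aba^{-1})$ are submersions.
\end{enumerate}
\end{proposition}

Surjectivity is Got\^o's theorem \cite{Got} if $\alpha=\beta=1$, and is \cite[Lemma B.1]{AMW} if $\alpha,\beta$ generate a cyclic group.

\begin{proof}
(b) Choose $(a,b)\in\mu^{-1}(c)$ such that $\h=\g_{a,b}$ has minimal dimension. A connected zero level of a moment map has a dense orbit type \cite[Section 5]{SL}. Such points are therefore dense in the fiber, and \eqref{eq:dmu} gives $\dim\mu^{-1}(c)\le\dim G+\dim\h$. We will show that $\dim\h\le m(c)$.

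For $\zeta\in\h$, put $a_t=a\exp(t\zeta)$. The pairs $(a_t,b)$ lie in the fiber, and form a geodesic orthogonal to the $G$-orbit. For small $t\ne0$, their stabilizer algebra is thus the centralizer of $\zeta$ in $\h$. By minimality, $\h$ is abelian.

Suppose that some non-zero $\zeta\in\h$ is central in $\g_c$. Since all stabilizers in the fiber lie in $G_c$, we have $\g_{a_t,b}=\h$ for every $t$. The commuting operators $\Ad_a$ and $\ad_\zeta$ have a common eigenvector in $\g^\C$ not annihilated by $\ad_\zeta$. For suitable $t$ it is fixed by $\Ad_{a_t}$. This gives $\eta\in\g_{a_t}$ with $[\zeta,\eta]\ne0$. For small $s\ne0$, the pair $(a_t,b\exp(s\eta))$ lies in the fiber and is not fixed by $\zeta$. But by the slice theorem and minimality, its stabilizer algebra is $G_c$-conjugate to $\h$, and so contains $\zeta$. This contradiction shows that $\h$ embeds, as an abelian subalgebra, in $\g_c$ modulo its center. Hence $\dim\h\le m(c)$.

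(a) We have just seen that a non-empty fiber over a regular element contains a point with $\g_{a,b}=0$. The image of $\mu$ therefore meets the regular set in an open and closed subset. This subset is non-empty, since $\mu$ is a submersion at pairs of regular elements with $\t(a)\cap\t(b)=0$. The regular set is connected and dense, so $\mu$ is onto.

(c) Among the points of the fiber with $\g_{a,b}=0$, choose one with $m(b)$ minimal. At nearby points of the fiber, $b$ belongs to the same face of the alcove. Thus $\mathcal Y\perp[\g_b,\g_b]$, that is,
\[ [\g_b,\g_b]\subseteq(1-\Ad_a)\g_b.\]
If $\eta$ and $\eta-\Ad_a\eta$ both lie in $\g_b$, then $\Ad_a\eta$ lies in $\g_{b,b'}\subseteq\g_c$, which is abelian. Hence $[\g_b,\g_b]$ is contained in the sum of the two abelian subalgebras $\g_{b,b'}$ and $\Ad_a^{-1}\g_{b,b'}$ of $\g_b$. Projecting to $[\g_b,\g_b]$ gives $3m(b)\le2m(b)$, so $b$ is regular.

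(d) For $B(b)$ we must show that $\mathcal Y+\t(b)=\g$. Suppose that $\eta\in\g_b$ and $\eta-\Ad_a\eta\perp\t(b)$. Since $\eta\in\t(b)$, we get $\langle\eta,\Ad_a\eta\rangle=|\eta|^2$. Thus $\eta\in\g_{a,b}=0$, as required by \eqref{eq:Y}. For $B(b')$, apply the same argument to the pair $(a^{-1},b')$, whose commutator is $c^{-1}$.
\end{proof}

\subsection{The Klein bottle}
The boundary word of a one-holed Klein bottle is controlled by a twisted commutator.

\begin{lemma}\label{lem:klein}
The map $G\times G\to G$, $(x,y)\mapsto x^2y^2$, is onto. Its fiber over $c$ has dimension at most $\dim G+m(c)$.
\end{lemma}
\begin{proof}
In terms of $x$ and $b=(xy)^{-1}$, the fiber is given by $xb^{-1}x^{-1}=cb$. Let $\alpha$ be the diagram automorphism acting on $\t$ as minus the longest element of the Weyl group, and let $\beta=1$. Then $\alpha(b)$ is conjugate to $b^{-1}$ for all $b\in G$, and $\mu^{-1}(c)$ is given by $aba^{-1}=cb$ with $a\in G\alpha$. These two semialgebraic sets project onto the same set of elements $b$, and in both cases the fibers are cosets of $G_b$. Now apply Proposition \ref{prop:fibers}.
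\end{proof}

\subsection{Invariant polynomials}
The next result is the main step. Its proof uses the degeneration of $\bG$ to its asymptotic semigroup \cite{Vi}, in an explicit form.

\begin{proposition}\label{prop:liouville}
Let $P$ be a polynomial on $\bG\alpha\times\bG\beta$ with
\[P(ab^N,b)=P(a,b)=P(a,ba^N).\]
Then $P$ takes only finitely many values on a general fiber of the complex commutator map.
\end{proposition}
\begin{proof}
On the fiber over $c$ we have $aba^{-1}=cb$ and $bab^{-1}=c^{-1}a$. By Lemma \ref{lem:descent}, applied in both variables, the restriction of $P$ to the fiber is a polynomial in $b$ alone, and also a polynomial in $a$ alone. We will show that $a$ can be kept bounded as $b$ goes to infinity in a general direction.

Write $a=\alpha x$, $b=g\beta$ and $\alpha^{-1}c=k\tau$, with $x,g,k\in\bG$ and $\tau=\beta\alpha^{-1}\beta^{-1}$. The fiber is given by
\begin{equation}\label{eq:fiber}
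x\,(g\beta)\,x^{-1}=k\tau(g)\beta,
\end{equation}
and on it $P=Q(g)=Q'(x)$ for polynomials $Q,Q'$ on $\bG$. Let $V$ be an irreducible component of $\{g\mid\chi(g\beta)=\chi(k\tau(g)\beta)\}$. Then
\[\dim V\ge\dim G-r,\qquad r=\dim\t^\beta.\]
It suffices to prove that for general $k$, the function $Q$ is constant on every such $V$.

\smallskip\noindent\emph{Step 1: Points at infinity.}
Let $V_1,\ldots,V_l$ be the fundamental representations, with highest weights $\omega_i$ and highest weight vectors $v_i$. Diagram automorphisms act on $\bigoplus V_i$, permuting the $v_i$. Embed $\bG$ as a closed subvariety of $\mathcal E=\bigoplus\operatorname{End}(V_i)$, and let $\C^*$ act on $\mathcal E$ by
\[t\cdot(E_i)=\big(t^{\langle\omega_i,2\rho^\vee\rangle}E_i\big).\]
For $I\subseteq\{1,\ldots,l\}$, let $\Pi_I\in\mathcal E$ be the projection onto the highest weight line in the summands with $i\in I$, and zero in the others. Write $\Pi$ when $I$ contains all indices. The orbit $O_I=\bG\Pi_I\bG$ is a $(\C^*)^I$-bundle over a product of two partial flag varieties. Their Levi subgroup $L$ has semisimple rank $l-|I|$, so
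\begin{equation}\label{eq:OI}
\dim O_I=\dim G-\dim[L,L]\le\dim G-3(l-|I|).
\end{equation}

Every limit $E=\lim t_j\cdot g_j$, with $g_j\in\bG$ and $t_j\to0$, lies in some $O_I$. Indeed, by the Cartan decomposition we may take $g_j=\exp(H_j)$ with $H_j$ real and dominant. Put $H'_j=H_j+2\rho^\vee\log|t_j|$. All the numbers $\omega_i(H_j')$ are bounded above. If $E_i\ne0$, then $\omega_i(H_j')$ is also bounded below. Since off-diagonal Cartan integers are non-positive, the $i$-th simple root is then bounded below on $H_j'$, and tends to $+\infty$ on $H_j$. Hence $E_i$ is a multiple of the highest weight projection.

\smallskip\noindent\emph{Step 2: A dimension count.}
There are $r$ orbits $J$ of $\beta$ on $\{1,\ldots,l\}$. For each of them put
\[\chi_J(E)=\tr\Big(\big(\textstyle\bigotimes_{i\in J}E_i\big)\circ\beta\Big),\]
the trace being taken on $\bigotimes_{i\in J}V_i$. These functions are homogeneous for the $\C^*$-action, and invariant under $E\mapsto xE\beta(x)^{-1}$. Since the $\C^*$-action commutes with $E\mapsto k\tau(E)$, all limits of sequences $t_j\cdot g_j$ with $g_j\in V$ satisfy
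\begin{equation}\label{eq:boundary}
\chi_J(E)=\chi_J(k\tau(E))\quad\text{for all }J.
\end{equation}
Let $\Delta_i$ be the highest weight matrix coefficient of $V_i$. For $J\subseteq I$,
\begin{equation}\label{eq:minors}
\chi_J(g\Pi_Ig')=\prod_{i\in J}\Delta_i(g'\beta(g)).
\end{equation}
Call $E\in\bigcup O_I$ \emph{good} if all $\chi_J(E)$ are non-zero, and \emph{bad} otherwise. We claim that for general $k$, the bad solutions of \eqref{eq:boundary} have dimension less than $\dim G-r$.

First, the fibers of $(\Delta_1,\ldots,\Delta_l)\colon\bG\to\C^l$ have codimension at least $l$. For the cell $\bU^-w\bT\bU^+$ has codimension $\ell(w)$, and $w$ fixes at least $l-\ell(w)$ of the $\omega_i$. The corresponding $\Delta_i$ restrict on the cell to non-zero multiples of independent characters of $\bT$.

Now fix $E\in O_I$, and put $m=l-|I|$. At least $r-m$ of the orbits $J$ lie in $\tau(I)$. By \eqref{eq:minors} and the previous paragraph, the elements $k$ satisfying \eqref{eq:boundary} have codimension at least $r-m$. The bad points of $O_I$ have dimension at most $\dim G-m-1$. For $m>0$ this follows from \eqref{eq:OI}, and for $m=0$ they form a proper closed subset. The pairs $(E,k)$ satisfying \eqref{eq:boundary} with $E$ bad therefore have dimension at most $2\dim G-r-1$, which proves the claim.

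\smallskip\noindent\emph{Step 3: Behavior near good points.}
Suppose that $t_j\cdot g_j\to E$, with $t_j\to0$ and $E$ good. We show that for large $j$, the element $g_j\beta$ is conjugated into $\bT^\beta\beta$ by a bounded sequence in $\bG$.

After a fixed twisted conjugation, $E=\Pi g'$. By \eqref{eq:minors}, $g'=u^-hu^+$ lies in the big cell, so $E=h\Pi u^+$. A twisted conjugation by $\beta^{-1}(u^+)$ reduces us to $E=h\Pi$. Then $g_j=u_j^-h_ju_j^+$ for large $j$, with $u_j^\pm\to1$ and $t_j^{2\rho^\vee}h_j\to h$. Hence $g_j\beta$ is contracting with flags $(\bB^+,\bB^-)$. By Lemma \ref{lem:contract}, a sequence tending to $1$ conjugates it to $h_j'\beta$ with $h_j'\in\bT$. We still have $t_j\cdot h_j'\to h\Pi$, so $t_j^{2\rho^\vee}h'_j$ converges in $\bT$. Since $t_j^{2\rho^\vee}\in\bT^\beta$ and $\bT=\bT^\beta\{s\beta(s)^{-1}\mid s\in\bT\}$, a bounded sequence in $\bT$ finishes the conjugation.

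Suppose in addition that $g_j\in V$. Then $k\tau(E)$ is good by \eqref{eq:boundary}, so the same conclusion holds for $k\tau(g_j)\beta$. The two resulting elements of $\bT^\beta\beta$ have the same image under $\chi$. They are thus conjugate by an element of a fixed finite set. We conclude that \eqref{eq:fiber} has solutions $(x_j,g_j)$ with $x_j$ bounded. In particular, $Q(g_j)=Q'(x_j)$ is bounded.

\smallskip\noindent\emph{Step 4: Conclusion.}
Let $\mathcal V\subseteq\mathcal E\times\C$ be the closure of $\{(t\cdot g,t)\mid g\in V,\ t\ne0\}$. Each component of $\mathcal V\cap\{t=0\}$ has dimension $\dim V\ge\dim G-r$. By Step 2, its general point is good. The function $\wt Q(E,t)=Q(t^{-1}\cdot E)$ is regular for $t\ne0$, and is bounded near good points by Step 3. It therefore has no poles on the normalization of $\mathcal V$, and satisfies a monic equation over $\C[\mathcal V]$. Now $\wt Q$ is $\C^*$-invariant, whereas all coordinates on $\mathcal E\times\C$ have positive weight. The weight zero part of the equation thus has constant coefficients, and $\wt Q$ is constant.
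\end{proof}

\section{Twisted moduli spaces}\label{sec:free}
In this section $\Sigma$ has boundary circles $\partial_0,\ldots,\partial_n$, with a base point on each. A \emph{standard system} of free generators of the fundamental groupoid consists of loops $a_i,b_i,x_j$ at the base point of $\partial_0$, paths $g_k$ joining it to the other base points, and the boundary loops $d_1,\ldots,d_n$. The loop $\partial_0$ is given by
\begin{equation}\label{eq:word}
\Phi=\prod[a_i,b_i]\ \prod x_j^2\ \prod g_kd_kg_k^{-1},
\end{equation}
where we allow the factors to occur in any order. We use the same letter for a path and its holonomy.

Fix values $d_k\in\Gh$, and let $X$ be a component of the space of homomorphisms from the groupoid to $\Gh$ with these values. Thus $X$ is a product of components of $\Gh$, and \eqref{eq:word} maps it to a component of $\Gh$.

A \emph{handle} is an embedded one-holed torus. For every handle there is a standard system with
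\[\Phi=[a,b]\,w(y),\]
where $a,b$ generate the handle and $y\in Y$ stands for the other coordinates. We may choose $a$ to be any non-separating simple curve in the handle. The Dehn twists about $a$ and $b$ act as $b\mapsto ba^{\pm1}$ and $a\mapsto ab^{\pm1}$, respectively. Let $\Gamma_N$ be the group generated by the $N$-th powers of all these twists, for all handles. It preserves $X$ and its Haar measure, and acts algebraically on $\bX$.

\begin{theorem}\label{th:free}
If $\Sigma$ contains a handle, then the fibers of $\Phi$ are non-empty and connected, and $\Gamma_N$ acts ergodically on almost every fiber.
\end{theorem}

\subsection{Deformations supported on handles}
\begin{lemma}\label{lem:three}
Fix $e\in\Gh$. For almost all $(a,b)\in G\alpha\times G\beta$, the sum $\g_a+\g_b+\g_{aeb}$ is direct.
\end{lemma}
\begin{proof}
It is a Zariski open condition that the three centralizers have minimal dimension and are independent. So it suffices to find one complex example. Choose regular unipotent elements $u\in\bU^+$ and $u'\in\bU^-$ such that the flags $eu'\bB^+$ and $u\bB^-$ are opposite. Put
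\[a_t=u\,t^{-2\rho^\vee}\alpha\,u^{-1},\qquad b_t=u'\,t^{-2\rho^\vee}\beta\,u'^{-1}.\]
As $t\to0$, the product $a_teb_t$ is contracting with flags $(\bB^+,\bB^-)$. By Lemma \ref{lem:contract}, the three centralizers have minimal dimension, and lie in Cartan subalgebras tending to $\Ad_u\t^\C$, $\Ad_{u'}\t^\C$ and $\t^\C$. These limits are independent, by the triangular decomposition and because $u,u'$ fix no non-zero vector of $\t^\C$.
\end{proof}

\begin{lemma}\label{lem:span}
Suppose that $\Sigma$ contains a handle. At almost every point of $X$, the space $\ker d\Phi$ is the sum, over all handles, of the subspaces $\ker d[a,b]\cap\ker dy$.
\end{lemma}
\begin{proof}
With coefficients in the adjoint local system, $\ker d\Phi=H^1(\Sigma,\partial\Sigma;\g)$. The subspace belonging to a handle $H$ is the image of $H^1(H,\partial H;\g)$ under extension by zero. By Poincar\'e--Lefschetz duality, we must show that a class in $H^1(\Sigma;\g\otimes\mathrm{or})$ vanishes if it vanishes on all handles; here $\mathrm{or}$ is the orientation system. Such a class gives an affine action of $\pi_1(\Sigma)$ on $\g$, in which the group of each handle has a fixed point. We have to find a global fixed point.

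Choose a handle, and move the base point to the crossing point of its curves $a,b$. Cutting along $a\cup b$ creates a quadrilateral boundary circle. The remaining standard generators of $\pi_1(\Sigma)$ are simple loops based at one of its corners. After inverting or exchanging $a,b$, this is the corner where the side $a$ ends and the side $b$ begins. Let $o$ be the fixed point of $\langle a,b\rangle$. It is unique, since $\g_{a,b}=0$ almost everywhere.

Let $e$ be a two-sided simple loop at this corner, whose holonomy is distributed independently of $(a,b)$. After replacing $e$ with $e^{-1}$ if necessary, $aeb$ is represented by a simple arc joining opposite corners. It closes up to a two-sided simple curve crossing each of $a,b$ once, at the base point. Hence $\langle a,aeb\rangle$ and $\langle b,aeb\rangle$ are groups of handles, and have fixed points $o',o''$. The three terms of
\[(o-o')+(o'-o'')+(o''-o)=0\]
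lie in $\g_a$, $\g_{aeb}$ and $\g_b$. They vanish by Lemma \ref{lem:three}, so $e$ fixes $o$. This takes care of all two-sided generators.

Let $x$ be a one-sided generator, and let $\partial$ be the loop around the quadrilateral. Sliding one end of $x$ around the quadrilateral shows that $x'=x\partial^{\pm1}$ is simple, for a suitable sign. The loops $x^2$ and $x'^2$ bound M\"obius bands, so they are simple and two-sided. Each of them is distributed independently of $(a,b)$. Thus both fix $o$. It follows that $x$ and $x'$ both interchange $o$ and $x\cdot o$, and therefore
\[x\cdot o-o\in\g_\partial\cap\g_{x^2}.\]
By Lemma \ref{lem:dense}, this intersection lies almost everywhere in $\t(\partial)\cap\t(x)$. The latter is almost everywhere zero, since $x$ and $\partial$ are independent. Hence $x$ fixes $o$.
\end{proof}

\begin{lemma}\label{lem:rational}
Suppose that $\Sigma$ contains a handle. A polynomial on $\bX$ whose zero divisor is $\Gamma_N$-invariant is itself invariant. The differential of any $\Gamma_N$-invariant rational function vanishes along the general fibers of $\Phi$.
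\end{lemma}
\begin{proof}
Since $\bG$ is semisimple and simply connected, $\C[\bX]$ is factorial and its units are constant. If $P\ne0$ has an invariant divisor, then $P(a,ba^N,y)=\lambda P(a,b,y)$ for a constant $\lambda$. Fourier expansion along the tori $bG_a$ shows that for almost every $a$, this constant is the value at $a^N$ of a character of $G_a$. As in Lemma \ref{lem:dense}, this forces $\lambda=1$.

In particular, an invariant rational function is a quotient of invariant polynomials. For these the second claim follows from Proposition \ref{prop:liouville}, applied to each handle with $y$ fixed, together with Lemma \ref{lem:span} and the Zariski density of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{th:free}}
By Proposition \ref{prop:fibers}(a), the projection $\Phi^{-1}(c)\to Y$ is a surjection of compact spaces with connected fibers. Since $Y$ is connected, so is $\Phi^{-1}(c)$.

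Let $\mathcal L$ be the space of real polynomial vector fields on $X$ that annihilate $\Phi$ and, in the sense of distributions, every bounded $\Gamma_N$-invariant function. It is a $\Gamma_N$-invariant Lie algebra, containing the generators of the flows \eqref{eq:flow}. Let $\bX'\subseteq\bX$ be the open set where its complex span has maximal rank. There it defines a holomorphic foliation. For general $a$, the complex tori $b\bG_a$ are tangent to this foliation. We claim that the leaves have dimension $\dim X-\dim G$.

We use a standard saturation argument; compare \cite{Ca}. Consider the irreducible closed subvarieties $Z\subseteq\bX\times\bX$ that contain the diagonal, and whose general point is a pair of points on the same leaf. Choose one of maximal dimension. Given a handle, move the first entry of a general point of $Z$ along its torus $b\bG_a$. The closure of the resulting set is irreducible, contains $Z$, and has the same two properties. It therefore equals $Z$. Hence the fibers $Z_p=\{p'\mid(p,p')\in Z\}$ depend only on the $\Gamma_N$-orbit of $p$.

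The assignment $p\mapsto Z_p$ thus defines an invariant rational map to a Chow variety of a projective closure of $\bX$. By Lemma \ref{lem:rational}, it is locally constant along general fibers of $\Phi$. For general $p$, and $p'$ near $p$ in the same fiber, we get $p'\in Z_{p'}=Z_p$. So $\dim Z_p\ge\dim X-\dim G$. A dense open subset of $Z_p$ lies in one leaf, and the claim follows.

The complement $\mathbf D=\bX\setminus\bX'$ is $\Gamma_N$-invariant. By Lemma \ref{lem:rational}, its divisorial part is the zero set of an invariant polynomial $P\ne0$, which is locally constant on general fibers of $\Phi$. A general fiber therefore misses this part, and meets $\mathbf D$ in codimension at least $2$. Consequently, for almost every real $c$, the fiber $\Phi^{-1}(c)\subseteq X$ is a connected manifold that stays connected when $\mathbf D$ is removed.

Outside $\mathbf D$ and the critical set of $\Phi$, the Lie algebra $\mathcal L$ spans $\ker d\Phi$. On this set a bounded invariant function is locally a function of $\Phi$. By Fubini's theorem and the connectedness just shown, it is almost everywhere a function of $\Phi$. Hence the disintegration of Haar measure along $\Phi$ is its ergodic decomposition. \qed

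\section{Ergodicity properties}
Let $\Sigma$ be as in the introduction. Remove an open disk to obtain a surface $\Sigma^*$ with an additional boundary circle $\partial_0$, and define $X,\Phi,\Gamma_N$ for $\Sigma^*$. Suppose that $\Phi$ takes values in $G$, let $z\in G$ be central, and put
\[M=\Phi^{-1}(z).\]
We assume one of the following:
\begin{itemize}
\item[(A)] $\Sigma$ is non-orientable of genus at least $4$, and all holonomies lie in $G$.
\item[(B)] $\Sigma$ is non-orientable of genus at least $5$, or orientable of genus at least $2$.
\end{itemize}
The space $M$ is connected by Theorem \ref{th:free}. The ergodicity statement of that theorem does not apply directly, since $z$ is a special value.

\begin{lemma}\label{lem:measure}
Write the equation of $M$ as $[a,b]w(y)=z$. Then $\dim M=\dim X-\dim G$, and at almost every point of $M$ both $[a,b]$ and $w$ are submersions. The image of the measure class of $M$ is the Haar class under the projection to $y$, and is absolutely continuous under the projection to $(a,b)$.
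\end{lemma}
\begin{proof}
The complement of the handle contains a one-holed Klein bottle in case (A), and another handle in case (B). After changing generators on the complement, $w=w_1(y_1)w_2(y_2)$, where $w_1$ is a product of two squares or a commutator. Map $M$ to the pairs $(c,y_2)$, where $c=[a,b]$. The value of $w_1$ is then $c'=c^{-1}zw_2(y_2)^{-1}$.

By \eqref{eq:codim}, the pairs with $m(c)=m$ and $m(c')=m'$ have codimension at least $3\max(m,m')$. By Proposition \ref{prop:fibers} and Lemma \ref{lem:klein}, the fibers over them are non-empty, of dimension at most $2\dim G+m+m'$. Thus the part of $M$ with $(m,m')\ne(0,0)$ has dimension less than $\dim X-\dim G$. By Sard's theorem, so does the part where $m=m'=0$ and $c$ or $c'$ is a critical value. What remains is a non-empty manifold of dimension $\dim X-\dim G$. Both projections are submersions on it, and its image in $Y$ has full measure.
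\end{proof}

\begin{theorem}\label{th:model}
In cases {\rm(A)} and {\rm(B)}, every bounded measurable function $f$ on $M$ that is invariant under $G$ and $\Gamma_N$ is almost everywhere constant.
\end{theorem}
\begin{proof}
\emph{Case} (A). Choose generators with $\Phi=x_1^2\,[a,b]\,w\,x_2^2$. Squaring on the connected group $G$ is almost everywhere a local diffeomorphism. We may therefore apply Theorem \ref{th:free} to the subsurface with boundary word $x_1^2[a,b]w=zx_2^{-2}$, for almost every $x_2$. It shows that $f$ is a function of $x_2$. In the same way, $f$ is a function of $x_1$. Since $z$ is central, the equation of $M$ may be permuted cyclically, and Lemma \ref{lem:measure} shows that $(x_1,x_2)$ is distributed in the Haar class of $G\times G$. Hence $f$ is constant.

\smallskip
\emph{Case} (B). Choose generators with $\Phi=\Phi_1\Phi_2$, where
\[\Phi_1=w_1[a_1,b_1],\qquad\Phi_2=[a_2,b_2]w_2.\]
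Theorem \ref{th:free} for the two subsurfaces, together with Lemma \ref{lem:measure}, gives $f=F\circ\Phi_1$ for a $G$-invariant function $F$.

Put $p=b_1a_1^{-1}b_1^{-1}$. The loop $\delta=pa_2$ is represented by a two-sided simple curve crossing $b_1$ once, so it lies in a handle. For $s\in G_\delta$, the substitution
\begin{equation}\label{eq:bend}
b_1\mapsto sb_1,\qquad a_2\mapsto sa_2s^{-1},\qquad b_2\mapsto b_2s^{-1}
\end{equation}
preserves $\delta$ and $\Phi$. For $s=\delta^{\pm N}$ it is the $N$-th power of the Dehn twist about $\delta$. By Lemmas \ref{lem:dense} and \ref{lem:measure}, $f$ is invariant under the flows obtained by taking $s=\exp(t\nabla\varphi(\delta))$. Let $\Xi_\varphi$ be their generators. In left trivialization,
\begin{equation}\label{eq:dc}
d\Phi_1(\Xi_\varphi)=(\Ad_p^{-1}-1)\nabla\varphi(\delta).
\end{equation}

Let $M'\subseteq M$ be the open set where $\g_{a_1,b_1}=\g_{a_2,b_2}=0$. It is a manifold, and $\Phi_1$ is a submersion on it. In local product coordinates, the equation $\Xi_\varphi(F\circ\Phi_1)=0$ says that $F$ is annihilated by the vector fields \eqref{eq:dc}, evaluated along the coordinate sections of $\Phi_1$.

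Fix values of $w_1,w_2$. Let $U$ be the set of $c$ for which $c_1=w_1^{-1}c$ and $c_2=c^{-1}zw_2^{-1}$ are regular. By \eqref{eq:codim}, it is open, connected, and of full measure. It suffices to show that for each $c\in U$, the vectors \eqref{eq:dc} at the points of $M'_c=M'\cap\Phi_1^{-1}(c)$, together with the tangent space to the conjugacy class of $c$, span $\g$.

Suppose that $\zeta\ne0$ is orthogonal to all of them. Then $\zeta\in\g_c$. By \eqref{eq:dc}, the function $t\mapsto\varphi(e^{t\zeta}pe^{-t\zeta}a_2)$ has derivative zero at $t=0$, for every point of $M_c'$ and every $\varphi$. Conjugation of the first subsurface by $e^{t\zeta}$ preserves $M'_c$, so this function is constant in $t$.

Let $V_\rho$ be the irreducible representation of highest weight $\rho$, extended to a unitary representation of $\Gh$ in which $\Out(G)$ fixes the highest weight vector. Take for $\varphi$ the real and imaginary parts of its character. Let $(a_i,b_i)\in\Omega_{c_i}$, which is possible by Proposition \ref{prop:fibers}(c). Then $(a_is_i,b_i)\in\Omega_{c_i}$ for all $s_i\in G_{b_i}$. Therefore
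\[\tr\big(e^{t\zeta}s_1^{-1}p\,e^{-t\zeta}a_2s_2\big)\]
is independent of $t$. Let $v_i$ be a unit vector in the highest weight line of the flag $B(b_i)$. This line is a full weight space for the torus $G_{b_i}$, because $\rho^\vee$ is fixed by all diagram automorphisms. Taking the corresponding Fourier coefficient in $(s_1,s_2)$, and using $p^{-1}=c_1^{-1}a_1$, we find that
\begin{equation}\label{eq:product}
\langle e^{t\zeta}v_1,\ v_2\rangle\ \langle e^{-t\zeta}a_2v_2,\ c_1^{-1}a_1v_1\rangle
\end{equation}
is independent of $t$.

The operator $\zeta$ on $V_\rho$ is non-zero and traceless, so it has two distinct eigenspaces, with projections $E,E'$. The orbit of the highest weight line spans $V_\rho$. By analyticity, $\langle Ev_1,v_2\rangle$ and $\langle E'v_1,v_2\rangle$ are thus non-zero for an open dense set of pairs of flags $B(b_i)$. Likewise, $\langle a_2v_2,c_1^{-1}a_1v_1\rangle$ is non-zero for an open dense set of pairs of flags $B(a_ib_ia_i^{-1})$. By Proposition \ref{prop:fibers}(d), all three numbers are non-zero at some point of $\Omega_{c_1}\times\Omega_{c_2}$. At this point the first factor of \eqref{eq:product} is an exponential sum with at least two frequencies, and the second is a non-zero exponential sum. Their product is not constant, a contradiction.
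\end{proof}

It remains to pass from $\Gh$ to $K$.

\begin{proof}[Proof of Theorems \ref{th:connected} and \ref{th:disconnected}]
Let $G$ be the simply connected group with Lie algebra $[\mathfrak k,\mathfrak k]$. The fiber product $\wt K=\Gh\times_{\Aut(G)}K$ covers $K$, with kernel the center of $G$. It contains $G$ as a diagonally embedded normal subgroup. Put $S=\wt K/G$. By our assumption on $K$, the identity component $S_0$ is a central torus of $S$. The map $\wt K\to\Gh\times S$ is injective, with open image. If $K$ is connected, the image lies in $G\times S$.

Let $f$ be a bounded function on a component of \eqref{eq:moduli}, invariant under a subgroup $\Gamma$ of finite index. Let $R$ be a component of $\Hom_\Co(\pi_1(\Sigma),K)$ mapping onto this component. Choose a point of $R$, write its boundary holonomies as $g_kd_kg_k^{-1}$, and lift all generators to $\wt K$. The word \eqref{eq:word} takes a value in the kernel of $\wt K\to K$. Keeping this value and the $d_k$ fixed, let $\wt R$ be the component of the solution set through the chosen lift.

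The map $\wt R\to R$ is a fiber bundle with compact fibers, and respects the measure classes. Since $\wt K$ is open in $\Gh\times S$, we have
\[\wt R=M\times A,\]
where $M$ is as in (A) or (B), and $A$ is a component of the solution set in $S$. Let $\bar\Sigma$ be $\Sigma$ with its boundary capped. As $S_0$ is central, $A$ is a principal homogeneous space for $\mathbb T\times S_0^n$, where $\mathbb T$ is the identity component of $\Hom(\pi_1(\bar\Sigma),S_0)$. The factor $S_0^n$ acts on the $g_k$, and does not change the image in $R$.

Pull $f$ back to $\wt R$. It is invariant under $G$ and under a finite index subgroup $\Gamma^*\subseteq\Mod(\Sigma^*)$ preserving $\wt R$. Choose $N$ divisible by $|\pi_0(S)|$, and such that $\Gamma_N\subseteq\Gamma^*$. Consider a handle, and write its first holonomy as $(a,a_S)\in\Gh\times S$. The $N$-th power of the twist about it acts on the orbits of $G_a\times S_0$ as translation by $(a^N,a_S^N)$. By Lemmas \ref{lem:dense} and \ref{lem:measure}, $f$ is also invariant under translation by $(a^N,1)$. Thus $f$ is invariant under $\Gamma_N$ acting on the factor $M$ alone. By Theorem \ref{th:model}, it is a function on $A/S_0^n$.

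On this space $\Gamma^*$ acts by affine maps. The character lattice of $\mathbb T$ is a sum of copies of $\Lambda=H_1(\bar\Sigma;\Z)/\text{torsion}$. The absolute values of the Fourier coefficients of $f$ are constant on $\Gamma^*$-orbits. So it suffices to check that every non-zero $\lambda\in\Lambda$ has an infinite orbit.

In the orientable case, use the twist about a curve that has non-zero intersection number with $\lambda$. In the non-orientable case, $\Lambda$ is generated by $x_1,\ldots,x_k$ with the relation $\sum x_j=0$. The twist about $x_jx_{j+1}$ is the transvection
\[\lambda=\sum\lambda_ix_i\ \longmapsto\ \lambda\pm(\lambda_j-\lambda_{j+1})(x_j+x_{j+1}).\]
A finite orbit forces all $\lambda_i$ to be equal, and then $\lambda=0$. Hence $f$ is constant.
\end{proof}

\section{An example}\label{sec:example}
Let $G=\SU(3)$, and let $\Sigma$ be closed and non-orientable of genus $k$. For $K=G$, the representation space is
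\[\{(x_1,\ldots,x_k)\in G^k\mid x_1^2\cdots x_k^2=1\}.\]
For $k\ge4$ it is connected, of dimension $8(k-1)$, and Theorem \ref{th:connected} shows that its quotient by conjugation is ergodic.

Now let $K=\Gh$, the extension of $G$ by complex conjugation. Consider the homomorphisms that send exactly the orientation-reversing loops to the non-identity component. They form the space
\[\{(g_1,\ldots,g_k)\in G^k\mid g_1\bar g_1\cdots g_k\bar g_k=1\},\]
on which $G$ acts by the twisted conjugation $g_j\mapsto hg_j\bar h^{-1}$. For $k\ge5$ this space is again connected of dimension $8(k-1)$, and its image in \eqref{eq:moduli} is ergodic by Theorem \ref{th:disconnected}.

The argument for case (A) does not apply here. The matrix $g\bar g$ is conjugate to its complex conjugate and has determinant $1$, so it has $1$ as an eigenvalue. The holonomy around a M\"obius band is therefore confined to a null set, about which Theorem \ref{th:free} gives no information. This is why our proof needs two handles for disconnected groups, and leaves out $k=4$.

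\begin{thebibliography}{99}
\bibitem{AMW} A.~Alekseev, E.~Meinrenken, and C.~Woodward, \emph{Duistermaat--Heckman distributions for group valued moment maps}, arXiv:math/9903087.
\bibitem{Ba} I.~Banerjee, \emph{Monodromy action on character varieties for Lefschetz pencils}, arXiv:2608.01700.
\bibitem{Ca} F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. \textbf{63} (1981), 187--223.
\bibitem{CMS} D.~Chasteen-Boyd, S.~Maloni, and S.~Schlich, \emph{Dynamics and geometry of character varieties for surface groups}, arXiv:2607.06473.
\bibitem{Go} W.~Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. (2) \textbf{146} (1997), 475--507.
\bibitem{GX} W.~Goldman and E.~Xia, \emph{Ergodicity of mapping class group actions on $\SU(2)$-character varieties}, Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, pp.~591--608.
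\bibitem{Got} M.~Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949), 270--272.
\bibitem{HL} N.-K.~Ho and C.-C.~M.~Liu, \emph{Connected components of spaces of surface group representations II}, Int. Math. Res. Not. (2005), 959--979.
\bibitem{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.
\bibitem{Lu} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.
\bibitem{Ma} V.~Markovi\'c, \emph{Unramified correspondences and virtual properties of mapping class groups}, Bull. Lond. Math. Soc. \textbf{54} (2022), 2324--2337.
\bibitem{Me} E.~Meinrenken, \emph{Convexity for twisted conjugation}, Math. Res. Lett. \textbf{24} (2017), 1797--1818.
\bibitem{Mo} S.~Mohrdieck, \emph{Conjugacy classes of non-connected semisimple algebraic groups}, Transform. Groups \textbf{8} (2003), 377--395.
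\bibitem{Pa} F.~Palesi, \emph{Ergodic actions of mapping class groups on moduli spaces of representations of non-orientable surfaces}, Geom. Dedicata \textbf{151} (2011), 107--140; arXiv:0807.1615.
\bibitem{PX1} D.~Pickrell and E.~Xia, \emph{Ergodicity of mapping class group actions on representation varieties, I. Closed surfaces}, Comment. Math. Helv. \textbf{77} (2002), 339--362.
\bibitem{PX2} D.~Pickrell and E.~Xia, \emph{Ergodicity of mapping class group actions on representation varieties, II. Surfaces with boundary}, Transform. Groups \textbf{8} (2003), 397--402.
\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. (2) \textbf{134} (1991), 375--422.
\bibitem{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).
\bibitem{Vi} E.~Vinberg, \emph{The asymptotic semigroup of a semisimple Lie group}, Semigroups in algebra, geometry and analysis, de Gruyter, 1995, pp.~293--310.
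\end{thebibliography}

\end{document}
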